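\documentclass[onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Topology-preserving spectral coarse-graining of complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every undirected network can be coarse-grained by merging connected groups of nodes and reweighting the edges between them, in such a way that all slow modes of the random walk are preserved and no spurious one appears. For any $k$, a number of edges proportional to $k$, up to logarithms, suffices to reproduce with small relative error every relaxation time that exceeds the $(k+1)$-th by a logarithmic factor. The corresponding eigenvectors, the propagator and mean first passage times are preserved as well. At fixed accuracy this trade-off is optimal for each network up to logarithms. No spectral gap, cluster structure or property of the eigenvectors is assumed. The reduced network is a minor of the initial one, so that planar networks stay planar and trees stay trees.
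\end{abstract}

\maketitle

A coarse-grained network should be able to stand in for the system it describes. It should have few nodes and few edges, and a random walk on it should relax at the same rates and along the same modes as on the initial network. It should also remain a map of that network, each node being a connected region and each edge an actual contact between two regions. Whether these demands can always be met together is the question addressed here.

Gfeller and De Los Rios \cite{GD} proposed to merge nodes with similar components in the slow eigenvectors and to add up their edges. An eigenvalue $\lambda$ is then preserved if the components are equal within each group, and perturbatively if they are close. However, the groups need not be connected, and the available bound on their number is exponential in the number of eigenvectors. Moreover a small error on $\lambda$ can be a large error on the relaxation time $1/(1-\lambda)$. Loukas and Vandergheynst \cite{LV,Loukas} gave sufficient conditions under which connected groups preserve the spectrum, leaving open how far a network can be reduced at a given error. Recent learned contraction schemes are assessed empirically \cite{Deep}.

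Other methods give up the topology. Markov state models have eigenvalue bounds that are conditional on the quality of the groups \cite{DSS}. Fornace and Lindsey \cite{FL} obtained rigorous bounds for chains induced on a subset of nodes, a construction related to Kron reduction \cite{DB}. Their a priori bounds involve the sum of all discarded relaxation times. In both cases the reduced network is in general dense.

Closest to the present work is the theorem of Li and Schild \cite{LS}. By random contractions, deletions and reweightings of edges, they obtain a minor with $O(d\log d/\epsilon^2)$ edges that preserves the Green function within $1\pm\epsilon$ on a prescribed $d$-dimensional subspace. Bravo-Hermsdorff and Gunderson \cite{BG} use the same kind of moves to preserve the Green function in expectation. Applied to the slow modes, the result of \cite{LS} bounds the new relaxation times only from below, because nothing prevents fast modes from turning into slow ones. We will see that unbiased reductions do have this defect.

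In this Letter we remove that obstacle, with two uses of a gauge transformation of the edge weights. The first makes a few nodes quickly reachable from everywhere, at almost no cost to the slow modes. The second corrects each contraction or deletion so that the fast modes stay fast.

Consider a connected undirected network with $N\ge2$ nodes, edge weights $A_{xy}$ and node masses $m_x>0$. Let $M=\mathrm{diag}(m)$ and $\bar m=\sum_xm_x$. For any symmetric weights $c$ we write
\[
(L_cf)_x=\sum_yc_{xy}(f_x-f_y),\qquad
\cE_c(f,f')=f\cdot L_cf'=\sum_ec_e\nabla_ef\,\nabla_ef',\qquad
\langle f,f'\rangle=\sum_xm_xf_xf'_x ,
\]
where $\nabla_e$ is the difference across the edge $e$. We put $\cE_c(f)=\cE_c(f,f)$ and $\|f\|^2=\langle f,f\rangle$, and omit the index when $c=A$. Products and quotients of vectors are taken node by node.

The walk jumps from $x$ to $y$ at rate $A_{xy}/m_x$. Its relaxation rates $0=\mu_1<\mu_2\le\dots\le\mu_N$ are the eigenvalues of $M^{-1}L$, with orthonormal eigenvectors $u^\alpha$, and its relaxation times are $\tau_\alpha=1/\mu_\alpha$. The setting of \cite{GD} is $m_x=\sum_yA_{xy}$. There the stochastic matrix $W=AM^{-1}$ has eigenvalues $\lambda^\alpha=1-\mu_\alpha$, left eigenvectors $u^\alpha$ and right eigenvectors $Mu^\alpha$. Choose $B\ge N$ such that all masses and nonzero weights lie in $[1/B,B]$, and set $\ell=\ln B$. For an unweighted network $\ell=\ln N$. The letter $C$ denotes absolute constants.

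A \emph{reduction} is a partition of the nodes into $\tilde N$ connected groups, together with weights $w\ge0$ between groups that vanish unless the two groups are joined by an initial edge. Its graph is thus a minor of the initial graph. The mass of a group is the sum of its masses, so that the stationary state is preserved exactly. Functions on groups are identified with functions on nodes that are constant on each group. The reduced walk has generator $-\tilde M^{-1}L_w$, relaxation times $\tilde\tau_\alpha$ and eigenvectors $\tilde u^\alpha$. If discrete time is preferred, $\tilde W=I-L_w\tilde M^{-1}/\nu$ is the stochastic matrix of an undirected network with loops for $\nu$ large enough, each step lasting $1/\nu$.

To compare the two networks we inject currents $b_x$ with $\sum_xb_x=0$ and consider the dissipated power
\begin{equation}
\cP_w(b)=\max_f\,[\,2b\cdot f-\cE_w(f)\,],\label{power}
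\end{equation}
where $f$ is constant on groups. In the initial network $\cP(b)=\sum_{\alpha\ge2}\tau_\alpha(b\cdot u^\alpha)^2$. We also put $\|b\|_*^2=\sum_xb_x^2/m_x=\sum_\alpha(b\cdot u^\alpha)^2$. Our main result is the following.

\medskip
\textbf{Theorem.} \emph{For every network, every $1\le k<N$ and every $0<\epsilon\le1/4$, there is a connected reduction with $\tilde E\le Ck\ell^4/\epsilon^2$ edges, hence at most $\tilde E+1$ nodes, such that for all $b$ of zero sum}
\begin{equation}
|\cP_w(b)-\cP(b)|\le\epsilon\,\cP(b)+\theta\,\|b\|_*^2,\qquad\theta=\frac{C\ell}{\epsilon^2}\,\tau_{k+1}.\label{main}
\end{equation}
\emph{In particular, with $\tilde\tau_\alpha=0$ for $\alpha>\tilde N$,}
\begin{equation}
|\tilde\tau_\alpha-\tau_\alpha|\le\epsilon\,\tau_\alpha+\theta\qquad(2\le\alpha\le N).\label{eig}
\end{equation}
\medskip

The proof uses two known tools. The first is the Doob, or gauge, transformation (see e.g.\ \cite{Doob}). For a positive function $\gamma$ let $c^\gamma_{xy}=c_{xy}\gamma_x\gamma_y$. Expanding edge by edge gives
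\begin{equation}
L_{c^\gamma}\frac1\gamma=-L_c\gamma,\qquad
\cE_{c^\gamma}\Big(\frac F\gamma,\frac{F'}\gamma\Big)=\cE_c(F,F')-\sum_xF_xF'_x\frac{(L_c\gamma)_x}{\gamma_x}.\label{gauge}
\end{equation}
We will transform the weights only, and never the masses. The second tool is the matrix Freedman inequality \cite{Tropp}. Let $Z_j$ be a martingale of symmetric $d\times d$ matrices with $Z_0=0$ and increments of norm at most $R$. Let $V_j$ be the sum of the conditional expectations of the squares of the first $j$ increments. Then
\begin{equation}
\Pr\big[\exists j:\ \|Z_j\|\ge a,\ \|V_j\|\le V\big]\le2d\exp\Big(-\frac{a^2/2}{V+Ra/3}\Big).\label{freedman}
\end{equation}
Inequalities between quadratic forms are written $\preceq$.

The first stage changes no edge of the graph. Single nodes are usually hard to hit, so we strengthen the weights around a few of them, which we call hubs.

\medskip
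\textbf{Property 1.} \emph{Let $t=3\ell\tau_{k+1}$. There are a nonempty set $X$ of at most $n=\lceil Ck\ell\rceil$ hubs and a function $1\le\gamma\le3B^4$ such that, for the weights $w^0=A^\gamma$, the mean time $T_x$ needed to reach $X$ is at most $T_*=6t/\epsilon$ from every node $x$, and}
\begin{equation}
(1-8\epsilon)\cP(b)-2t\|b\|_*^2\le\cP_{w^0}(b)\le\cP(b).\label{stage1}
\end{equation}
\medskip

To prove this, let $H_s(x,y)=\sum_\alpha e^{-s\mu_\alpha}u^\alpha_xu^\alpha_y\ge0$ be the heat kernel, $\kappa=1/t$, and
\[
g=(L+\kappa M)^{-1}=\int_0^\infty e^{-\kappa s}H_s\,ds .
\]
Then $\sum_xm_xH_s(x,y)=1=\kappa\sum_xm_xg_{xy}$. Let $\mathcal V$ be the span of $u^1,\dots,u^k$. We take $\gamma=1+g\rho$, where $\rho\ge0$ is supported on at most $n$ nodes, which form $X$. We require
\begin{align}
&\sum_x\rho_xH_t(x,y)\ge\epsilon\kappa/2&&\text{for all }y,\label{cover}\\
&\Gamma(f):=\sum_{x,y}\rho_x\big(\kappa m_y+\tfrac12\rho_y\big)g_{xy}(f_x-f_y)^2\le4\epsilon\,\cE(f)&&\text{for all }f\in\mathcal V.\label{cost}
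\end{align}

Such a $\rho$ is found by an adaptive form of importance sampling \cite{SS,LaS}. We first bound the heat kernel. By Cauchy--Schwarz the modes $\alpha>k$ contribute at most $B^{-3}/\sqrt{m_xm_y}\le1/\bar m$ to $H_t(x,y)$ in absolute value. The rest of $H_t(\cdot,y)$ therefore lies in $\mathcal V$ and has norm at most $2$ for the norm $\sum_xm_x|f_x|$. By Auerbach's lemma, $\mathcal V$ has a basis $f^1,\dots,f^k$ of unit vectors for this norm in which no coordinate of a vector exceeds its norm in absolute value. Hence
\[
H_t(x,y)\le\eta_x:=2\sum_j|f^j_x|+1/\bar m,\qquad\sum_xm_x\eta_x\le3k .
\]
Next, adding $\omega$ to $\rho_x$ increases $\Gamma$ by exactly $\omega Y_x$, where
\[
Y_x(f)=\sum_y(\kappa m_y+\rho_y)g_{xy}(f_x-f_y)^2 .
\]
Since
\[
\kappa^2\sum_{x,y}m_xm_yg_{xy}(f_x-f_y)^2=2\sum_\alpha\frac{\kappa\mu_\alpha}{\kappa+\mu_\alpha}\langle f,u^\alpha\rangle^2\le2\cE(f),
\]
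we have $\kappa\sum_xm_xY_x\preceq2\cE+\Gamma$. We represent these forms as matrices in an $\cE$-orthonormal basis of $\mathcal V$ modulo constants.

Start from $\rho=0$ and repeat the following step $n$ times, stopping early if $\Gamma\preceq I$ fails. Put $q_x=\eta_x+\kappa\tr Y_x$ and $\bar q=\sum_xm_xq_x\le6k$. Draw $x$ with probability $m_xq_x/\bar q$, and add $\epsilon\kappa\bar q/(nq_x)$ to $\rho_x$.

The conditional mean increment of $\rho$ is $\epsilon\kappa m/n$. The increment of $\Gamma$ is therefore positive semidefinite, with norm at most $6k\epsilon/n$ and mean at most $(3\epsilon/n)I$. The increment of the left side of (\ref{cover}) lies in $[0,6k\epsilon\kappa/n]$ and has mean $\epsilon\kappa/n$. We apply (\ref{freedman}) to the centered sums, with $(a,V)=(\epsilon,18k\epsilon^2/n)$ for $\Gamma$ and $(a,V)=(\epsilon\kappa/2,6k\epsilon^2\kappa^2/n)$ for each $y$. The total probability of a deviation is at most $2ke^{-n/40k}+2Ne^{-n/56k}<1$. In the absence of a deviation $\Gamma\preceq4\epsilon I\preceq I$ throughout. All $n$ steps are then made, and (\ref{cover}) and (\ref{cost}) hold. The bound on $\gamma$ follows from $q_x\ge1/\bar m$ and $g_{xy}\le B/\kappa$.

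Condition (\ref{cover}) controls the hitting time. By the semigroup property it also holds with $H_s$ for all $s\ge t$, so that $\gamma-1\ge\frac{\epsilon\kappa}{2}\int_t^\infty e^{-\kappa s}ds\ge\epsilon/6$. Since $L\gamma=\rho-\kappa m(\gamma-1)$, Eq.~(\ref{gauge}) gives
\[
L_{w^0}(T_*/\gamma)=T_*\kappa m(\gamma-1)\ge m\qquad\text{outside }X .
\]
The hitting time solves $L_{w^0}T=m$ outside $X$ and vanishes on $X$. By the maximum principle $T\le T_*/\gamma\le T_*$.

Condition (\ref{cost}) controls the slow modes. For $f\in\mathcal V$ put $F=f+g(\rho f)$ and $f'=F/\gamma$. We have $L(F-f)=\rho f-\kappa m(F-f)$ and $\cE(F)-\cE(f)=(F+f)\cdot L(F-f)$. Inserting these in (\ref{gauge}) yields
\[
\cE_{w^0}(f')-\cE(f)=\sum_x\rho_x\gamma_xf'_x(f_x-f'_x)+\Big[\sum_x\rho_xf_x^2+\kappa\sum_xm_x\big(f_x^2-\gamma_xf_x'^2\big)\Big].
\]
In the first sum we use $f'(f-f')\le f(f-f')$ and $\gamma_x(f_x-f'_x)=\sum_yg_{xy}\rho_y(f_x-f_y)$. This bounds it by $\frac12\sum_{x,y}\rho_x\rho_yg_{xy}(f_x-f_y)^2$. Because $\kappa\sum_xm_xg_{xy}=1$, the bracket equals
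\[
\kappa\sum_xm_x\min_a\Big[(f_x-a)^2+\sum_yg_{xy}\rho_y(f_y-a)^2\Big],
\]
the minimum being attained at $a=f'_x$. The bracket is thus at least $\kappa\|f-f'\|^2$, and the choice $a=f_x$ bounds it by the remaining part of $\Gamma(f)$. Therefore
\[
\cE_{w^0}(f')\le\cE(f)+\Gamma(f),\qquad\|f-f'\|^2\le t\,\Gamma(f).
\]
Given $b$, take $f=\sum_{\alpha=2}^k\tau_\alpha(b\cdot u^\alpha)u^\alpha$. Then $b\cdot f=\cE(f)$, and this number lies between $\cP(b)-t\|b\|_*^2$ and $\cP(b)$. Using $f'$ in (\ref{power}) gives
\[
\cP_{w^0}(b)\ge\cE(f)-\Gamma(f)-2\|b\|_*\sqrt{t\Gamma(f)}\ge\cE(f)-2\Gamma(f)-t\|b\|_*^2 .
\]
With (\ref{cost}) this is the lower bound in (\ref{stage1}). The upper bound holds because $w^0\ge A$, and Property 1 is proved.

The second stage removes edges. All reductions below keep the hubs in distinct groups, still denoted by $X$. A function on groups is called \emph{interior} if it vanishes on $X$. For weights $w$, let $h_i(x)$ be the probability that the walk started at $x$ enters $X$ at hub $i$. For $a\in\mathbb R^X$ put $ha=\sum_ia_ih_i$ and $S(a)=\cE_w(ha)$. We write $h^0$ and $S_0$ for these quantities in the network $w^0$. Our aim is to keep $S$ close to $S_0$ and $h$ close to $h^0$, while all interior functions remain fast.

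To this end we act on auxiliary weights $c$, for which walkers are multiplied at the rate $z=1/(4T_*)$. Let
\[
Q(f,f')=\cE_c(f,f')-z\langle f,f'\rangle,\qquad Q(f)=Q(f,f).
\]
We call $c$ \emph{admissible} if $Q$ is positive definite on interior functions. We call it \emph{stable} if $Q(f)\ge z\|f\|^2$ for all interior $f$, which is the same as $\cE_c(f)\le2Q(f)$. For admissible $c$, define $v_i$, equal to $\delta_i$ on $X$, and an interior function $y_j$ by
\[
Q(v_i,f)=0,\qquad Q(y_j,f)=z\langle h^0_j,f\rangle\qquad\text{for all interior }f .
\]
These functions are nonnegative, since a positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse. The function $\phi=\sum_iv_i=1+\sum_jy_j\ge1$ is the unique solution of $L_c\phi=zm\phi$ outside $X$ with $\phi=1$ on $X$.

The actual weights of the reduction will be $w=c^\phi$. By (\ref{gauge}), $\cE_w(F/\phi,F'/\phi)=Q(F,F')$ whenever $FF'$ vanishes on $X$. It follows that
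\begin{equation}
h_i=\frac{v_i}{\phi},\qquad S(a)=\sum_{i<j}s_{ij}(a_i-a_j)^2,\qquad s_{ij}=-Q(v_i,v_j)\ge0.\label{schur}
\end{equation}
If $c$ is stable, it also follows that
\begin{equation}
\cE_w(f)=Q(\phi f)\ge z\|f\|^2\qquad\text{for all interior }f.\label{fast}
\end{equation}
This is the inequality that excludes spurious slow modes. The key point is that stability can always be restored without changing $w$.

\medskip
\textbf{Property 2.} \emph{Suppose that $\psi>0$, that $\psi=1$ on $X$, and that $L_w\psi\le-zm/\psi$ outside $X$. Then $w=c^\phi$ for a stable $c$ whose function $\phi$ is at most $1/\psi$.}
\medskip

This is a discrete analogue of the stability of minimal solutions of semilinear elliptic equations \cite{CR}. The maximum of $\psi$ cannot be attained outside $X$, so $\psi<1$ there. Let $\chi$ minimize
\[
J(\chi)=\tfrac12\cE_w(\chi)+z\sum_xm_x\ln\chi_x\qquad\text{over }\psi\le\chi\le1 .
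\]
For $x\notin X$ we have $\partial_xJ=(L_w\chi)_x+zm_x/\chi_x$. This is positive if $\chi_x=1$, so minimality forces $\chi_x<1$, and hence $\partial_xJ\ge0$. Equality holds if $\chi_x>\psi_x$. It also holds if $\chi_x=\psi_x$, because then $(L_w\chi)_x\le(L_w\psi)_x$. Thus $L_w\chi=-zm/\chi$ outside $X$.

Small nonnegative interior variations $f$ are allowed, so the second variation gives $\cE_w(f)\ge z\|f/\chi\|^2$ for them. This extends to all interior $f$, since $\cE_w(|f|)\le\cE_w(f)$. Now set $c=w^\chi$ and $\phi=1/\chi$. By (\ref{gauge}), $L_c\phi=zm\phi$ outside $X$, and $Q(f)=\cE_w(\chi f)\ge z\|f\|^2$ for interior $f$. This proves Property 2.

We use Property 2 in two ways. Applied to $w^0$ with $\psi=1-2zT\ge1/2$, it provides a stable starting point with $\phi\le2$. Applied with $\psi=1/\phi$, which satisfies the hypothesis by (\ref{gauge}), it replaces any admissible $c$ by a stable one. This replacement keeps the graph, $w$, $h$ and $S$, and does not increase any $v_i=\phi h_i$.

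The displacement of $h$ is measured by
\[
D(a)=\sum_{i\ne j}d_{ij}(a_i-a_j)^2,\qquad d_{ij}=z\langle v_i,h^0_j\rangle .
\]
Indeed $ha-h^0a=\sum_{i,j}h_ih^0_j(a_i-a_j)$ and $h_i\le v_i$, so that Jensen's inequality gives
\begin{equation}
z\|ha-h^0a\|^2\le D(a).\label{displ}
\end{equation}
Restoring stability can only decrease $D$. At the starting point $D\preceq2S_0$. To see this, let $f=h^0a$ and consider the interior function $\zeta=h^0(a^2)-f^2$. Outside $X$ it satisfies $(L_{w^0}\zeta)_x=\sum_yw^0_{xy}(f_x-f_y)^2$. Hence $\sum_xm_x\zeta_x=T\cdot L_{w^0}\zeta\le2T_*S_0(a)$. Since $v_i\le2h^0_i$, we obtain $D(a)\le4z\sum_xm_x\zeta_x\le2S_0(a)$.

The elementary move is that of \cite{LS,BG}, applied to $Q$ instead of the Laplacian. For an edge $e$, let $g_e$ be the interior function with $Q(g_e,f)=\nabla_ef$ for all interior $f$, and let $p=c_eQ(g_e)\ge0$. Draw
\[
\xi=\pm\frac1{\max(p,1-p)}
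\]
with equal probabilities, so that $|\xi|\le2$. Multiply $c_e$ by $1+\beta$, where $\beta=\xi/(1-\xi p)$. If $p\ge1/2$, either $\beta=-1/(2p)$ or $\beta=\infty$, the latter meaning that $e$ is contracted. If $p<1/2$, either $\beta=1/(1-2p)$ or $\beta=-1$, the latter meaning that $e$ is deleted. Parallel edges are added and loops are dropped.

The weights remain nonnegative, and an edge disappears with probability at least $1/2$. Two hubs are never merged, because $p=0$ on an edge between hubs. Admissibility is clearly kept by a contraction. It is kept in the other cases because $c_e(\nabla_ef)^2\le pQ(f)$ for interior $f$ and $1+\beta p>0$. Substitution in the defining equation shows that $v_i$ becomes $v_i-\xi c_e(\nabla_ev_i)g_e$, including for a contraction. Consequently
\begin{equation}
\Delta s_{ij}=-\xi c_e\nabla_ev_i\nabla_ev_j,\qquad\Delta d_{ij}=-\xi c_e\nabla_ev_i\nabla_ey_j.\label{incr}
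\end{equation}
Both changes have zero mean. To show that they are small on most edges we need an estimate in the spirit of the localization of electrical flows \cite{SRS}.

\medskip
\textbf{Property 3.} \emph{Let $c$ be stable, $i\ne j$ and $0<\delta<1$. Let $(v,\sigma)$ be either $(v_j,s_{ij})$ or $(y_j,d_{ij})$. Then}
\begin{equation}
\sum_ec_e|\nabla_ev_i\nabla_ev|\le\Big(1+4\ln\frac1\delta\Big)\sigma+\delta\,[\cE_c(v_i)+\cE_c(v)].\label{local}
\end{equation}
\medskip

For $r>0$ consider the interior function $f_r=\min(v_i,rv)$. The functions $v_i-f_r$ and $rv-f_r$ are nonnegative with disjoint supports, so $Q(v_i-f_r,rv-f_r)\le0$. Expanding, and using $Q(v_i,f_r)=0$, we find
\[
Q(f_r)\le r\,[Q(v,f_r)-Q(v_i,v)]\le r\sigma .
\]
Indeed the bracket equals $s_{ij}$ in the first case, and $z\langle h^0_j,f_r\rangle\le d_{ij}$ in the second. By stability $\cE_c(f_r)\le2r\sigma$.

Let $P$ be the sum of the positive terms $c_e\nabla_ev_i\nabla_ev$. On the corresponding edges $|\nabla_ef_r|\ge\min(|\nabla_ev_i|,r|\nabla_ev|)$, and
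\[
\int_0^\infty\min(|\nabla_ev_i|,r|\nabla_ev|)^2\,\frac{dr}{r^2}=2\nabla_ev_i\nabla_ev .
\]
Multiply by $c_e$ and sum over these edges. The ranges $r<\delta$ and $r>1/\delta$ contribute at most $\delta\cE_c(v)$ and $\delta\cE_c(v_i)$. The middle range contributes at most $4\sigma\ln(1/\delta)$. The sum of these three terms bounds $2P$. The left side of (\ref{local}) equals $2P-\cE_c(v_i,v)$, and $\cE_c(v_i,v)\ge Q(v_i,v)\ge-\sigma$. This proves Property 3.

The last term of (\ref{local}) is harmless. Stability gives $z\|y_j\|^2\le Q(y_j)=z\langle h^0_j,y_j\rangle$, whence $\|y_j\|^2\le\bar m$ and $\cE_c(y_j)\le2z\bar m$. In the same way $\|\phi-1\|^2\le\bar m$, so that $\|v_i\|^2\le4\bar m$. Since $Q(v_i,\phi)=Q(v_i,1)\le0$, Eq.~(\ref{schur}) gives $Q(v_i)\le S(\delta_i)$, and so $\cE_c(v_i)\le S(\delta_i)+4z\bar m$. All $\tau_\alpha$ and all nonzero weights $w^0$ lie between $B^{-C}$ and $B^C$. These energies are therefore at most $B^C$ as long as $S\preceq2S_0$. Finally $(a_i-a_j)^2\le B^2S_0(a)$, by Cauchy--Schwarz along a path.

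Define for each edge the form
\[
K_e(a)=c_e\sum_{i\ne j}|\nabla_ev_i|\,\big(|\nabla_ev_j|+|\nabla_ey_j|\big)\,(a_i-a_j)^2 .
\]
By (\ref{incr}) a move on $e$ satisfies $\pm\Delta S\preceq2K_e$ and $\pm\Delta D\preceq2K_e$. Take $\delta=B^{-C}$ in (\ref{local}) with $C$ large enough. Then, for stable $c$ with $S\preceq2S_0$ and $D\preceq3S_0$,
\begin{equation}
\sum_eK_e\preceq\Lambda S_0,\qquad\Lambda=C\ell.\label{sumK}
\end{equation}

We can now run the reduction, selecting edges in the manner of \cite{LS}. Represent all forms in an $S_0$-orthonormal basis of $\mathbb R^X$ modulo constants, a space of dimension less than $n$. (With a single hub all these forms vanish.) If $E$ edges remain, (\ref{sumK}) shows that at least half of them have $\tr K_e\le2\Lambda n/E$. Choose one of these uniformly, make the move, and restore stability. Let $Z^S$ and $Z^D$ be the sums of the changes of $S$ and $D$ caused by the moves. They are martingales, and
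\[
S=I+Z^S,\qquad D\preceq2I+Z^D .
\]
We stop when $E\le E_0$, an integer fixed below, or when one of the two martingales reaches norm $\epsilon$. Until then (\ref{sumK}) applies, and the process stops almost surely.

The increments have norm at most $R=4\Lambda n/E_0$. If $\pm\Delta\preceq2K$, then $\Delta=2K^{1/2}OK^{1/2}$ with $\|O\|\le1$, so that $\Delta^2\preceq4\|K\|K$. By (\ref{sumK}) the conditional mean square of an increment is thus at most $(16\Lambda^2n/E^2)I$. On average at most two steps are spent at each value of $E$, so the sum of $E^{-2}$ over all steps has mean at most $2/E_0$. With probability at least $3/4$ this sum is at most $8/E_0$.

We apply (\ref{freedman}) with $a=\epsilon$ and $V=128\Lambda^2n/E_0$. The probability that either martingale reaches norm $\epsilon$ is at most
\[
\frac14+4n\exp\Big(-\frac{\epsilon^2E_0}{C\Lambda^2n}\Big).
\]
This is less than $1/2$ for $E_0=\lceil C\Lambda^2n\ln(2n)/\epsilon^2\rceil\le Ck\ell^4/\epsilon^2$. There is therefore a reduction $w=c^\phi$ with at most $E_0$ edges such that $c$ is stable and
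\begin{equation}
(1-\epsilon)S_0\preceq S\preceq(1+\epsilon)S_0,\qquad D\preceq3S_0.\label{final}
\end{equation}
It is connected, because every group is linked to a hub by (\ref{fast}) and the hubs are linked to each other by (\ref{final}).

It remains to compare the powers. Every function on groups can be written $ha+f$ with $f$ interior, and its energy is $S(a)+\cE_w(f)$. By (\ref{power}) and (\ref{fast}),
\[
0\le\cP_w(b)-\Sigma^2\le\frac{\|b\|_*^2}{z},\qquad\Sigma=\max_{S(a)\le1}b\cdot ha .
\]
The same holds for $w^0$, with a number $\Sigma_0$. Put $\omega=\sqrt{3/z}\,\|b\|_*$. Equations (\ref{displ}) and (\ref{final}) give $|b\cdot(ha-h^0a)|\le\omega\sqrt{S_0(a)}$, so that
\[
\Sigma\le(1-\epsilon)^{-1/2}(\Sigma_0+\omega),\qquad\Sigma_0\le(1+\epsilon)^{1/2}\Sigma+\omega .
\]
Squaring, with $2x\omega\le\epsilon x^2+\omega^2/\epsilon$, we obtain
\[
|\cP_w(b)-\cP_{w^0}(b)|\le C\epsilon\,\cP_{w^0}(b)+\frac{C}{\epsilon z}\|b\|_*^2 .
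\]
Since $1/z=72\ell\tau_{k+1}/\epsilon$, combining this with (\ref{stage1}) and dividing $\epsilon$ by a constant proves (\ref{main}).

For the spectrum, consider on functions of zero mean the Green operators
\[
G=\sum_{\alpha\ge2}\tau_\alpha u^\alpha\langle u^\alpha,\cdot\rangle,\qquad
\tilde G=\sum_{\alpha\ge2}\tilde\tau_\alpha\tilde u^\alpha\langle\tilde u^\alpha,\cdot\rangle .
\]
The $\tilde u^\alpha$ are orthonormal on the initial nodes because masses are summed. With $b=Mf$, Eq.~(\ref{main}) reads $\pm(\tilde G-G)\preceq\epsilon G+\theta$. The min-max principle gives (\ref{eig}), and the Theorem is proved.

To summarize, every relaxation time $\tau_\alpha\ge\theta/\epsilon$ is reproduced within a factor $1\pm2\epsilon$, however large it is, and with its correct index. The modes themselves are preserved too. Let $\Pi$ be the average over groups, weighted by the masses, and let $\Delta_\alpha$ be the minimum of $|\tau_\beta-\tau_\alpha|/(\tau_\beta+\tau_\alpha)$ over $\beta\ge2$, $\beta\ne\alpha$. Then \emph{for all $\tau_\alpha\ge\theta/\epsilon$ and all times $s\ge\theta/\epsilon$,}
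\begin{equation}
\sin\angle(u^\alpha,\tilde u^\alpha)\le\frac{8\epsilon}{\Delta_\alpha},\qquad
\big\|e^{-sM^{-1}L}-e^{-s\tilde M^{-1}L_w}\,\Pi\big\|\le C\epsilon.\label{modes}
\end{equation}
The second bound needs no separation of the eigenvalues.

To obtain (\ref{modes}), note that $\tilde G+s$ lies between $(1\pm\epsilon)(G+s)$. Hence $U=s(G+s)^{-1}$ and $\tilde U=s(\tilde G+s)^{-1}$ differ by at most $2\epsilon$ in norm. For $s=\tau_\alpha$, the eigenvalue of $U$ on $u^\alpha$ is $1/2$ and the others are at least $\Delta_\alpha/2$ away from it. Weyl's inequality gives $\|(U-\frac12)\tilde u^\alpha\|\le4\epsilon$, and the first bound follows. The two propagators agree on constants, and on functions of zero mean they are $\Phi(U)$ and $\Phi(\tilde U)$, where $\Phi(x)=e^{-x/(1-x)}$ and $\Phi(1)=0$. This function extends from $[0,1]$ to a smooth function of compact support. Its Fourier representation, together with $\|e^{iqU}-e^{iq\tilde U}\|\le|q|\,\|U-\tilde U\|$, gives the second bound. Since $\Pi$ is an orthogonal projection that fixes $\tilde u^\alpha$, the first bound also holds for $\Pi u^\alpha$, the projected eigenvector considered in \cite{GD}.

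Little room is left for improvement at fixed $\epsilon$. Any reduced network with at most $k$ nodes, whatever its topology, has $\tilde\tau_{k+1}=0$. It can satisfy (\ref{eig}) only if $\theta\ge(1-\epsilon)\tau_{k+1}$. On every network, the Theorem thus reaches the best possible trade-off up to a factor $O(\ell)$ in resolution and $O(\ell^4)$ in size.

Lattices illustrate the gain over earlier schemes. On a $d$-dimensional cubic box with weights between two positive constants and masses equal to the degrees, $\tau_\alpha$ is of order $(N/\alpha)^{2/d}$. Taking $k$ of order $j(\ell/\epsilon^3)^{d/2}$ preserves the first $j$ relaxation times within $1\pm2\epsilon$. At fixed $\epsilon$ this requires $O(j\log^{4+d/2}N)$ edges.

By contrast, adding up the edges as in \cite{GD} fails for every choice of groups, already on the unweighted path. A function with at most $\tilde N$ values and range $1$ must cross each gap between consecutive values, so its energy is at least $1/\tilde N$. After subtraction of the mean, its squared norm is at most $N/2$. Hence $\tilde\tau_2\le N\tilde N/2$, whereas $\tau_2\ge2(N-1)^2/\pi^2$. A finite fraction of the nodes must be kept to reproduce even the slowest time within a constant factor.

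Unbiased reductions fail in three dimensions. If $\tilde G$ has mean $G$, then $\sum_{\alpha\ge2}\tilde\tau_\alpha$ has mean $\sum_{\alpha\ge2}\tau_\alpha\ge(N-1)/2$, because $\mu_\alpha\le2$. With at most $\tilde N$ nodes, the mean of $\tilde\tau_2$ is therefore at least $(N-1)/(2\tilde N)$. This far exceeds $\tau_2\sim N^{2/3}$ unless $\tilde N$ is at least of order $N^{1/3}$. The weight of the fast modes has to be discarded rather than conserved, and the gauge transformations achieve this. The same sum of order $N$ enters the a priori bounds of \cite{FL}.

We finally turn to mean first passage times, whose preservation was observed numerically in \cite{GD}. \emph{If $r$ nodes are marked and $k+r<N$, there is a reduction with at most $C(k+r)\ell^4/\epsilon^2$ edges for which (\ref{main}) holds with the marked nodes omitted from the sum $\|b\|_*^2$.} For $\epsilon<1/N$ the network itself will do. Otherwise we temporarily raise the marked masses to $B^a$, where $a$ is a large constant. The new $(k+r+1)$-th relaxation time is at most $\tau_{k+1}$, since any space of dimension $k+r+1$ contains a subspace of dimension $k+1$ that vanishes on the marked nodes. We apply the Theorem with $k+r$ and $\epsilon/2$. Testing (\ref{power}) with multiples of $\delta_x$ gives $b_x^2\le B^2\cP(b)$. The marked nodes therefore contribute at most $aB^{C-a}\cP(b)\le\epsilon\cP(b)/2$ to the error. The powers do not depend on the masses, which can now be restored.

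As a result, all effective resistances and commute times between marked nodes are preserved within $1\pm\epsilon$. Moreover, let $T^y_x$ be the mean first passage time from $x$ to a marked node $y$, and $\tilde T^y_x$ the same quantity between their groups. Then
\[
\Big[\sum_x\frac{m_x}{\bar m}\big(\tilde T^y_x-T^y_x\big)^2\Big]^{1/2}\le\epsilon\max_xT^y_x+\theta .
\]
Indeed the Green operator $G_y$ with a sink at $y$ satisfies $\langle f,G_yf\rangle=\cP(Mf-\langle f,1\rangle\delta_y)$, and likewise in the reduced network. Hence $\|\tilde G_y-G_y\|\le\epsilon\|G_y\|+\theta$. The claim follows from $T^y=G_y1$ and $\|G_y\|\le\max_xT^y_x$.

In conclusion, the slow dynamics of any undirected network is carried by one of its own minors, whose size is set, up to logarithms, by the number of slow modes. Connected groups and summed masses are sufficient, provided that the edges are reweighted instead of summed. The construction is randomized and relies on detailed balance, and we have not tried to make it fast. Whether the logarithmic dependence on the initial size can be removed, and what remains true for directed networks, are open questions.

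\begin{thebibliography}{99}
\bibitem{GD} D. Gfeller and P. De Los Rios, Phys. Rev. Lett. \textbf{99}, 038701 (2007); arXiv:0706.0812.
\bibitem{LV} A. Loukas and P. Vandergheynst, \emph{Spectrally approximating large graphs with smaller graphs}, arXiv:1802.07510.
\bibitem{Loukas} A. Loukas, \emph{Graph reduction with spectral and cut guarantees}, J. Mach. Learn. Res. \textbf{20} (2019); arXiv:1808.10650.
\bibitem{Deep} \emph{Deep graph coarsening: learning to contract edges}, arXiv:2612.33658.
\bibitem{DSS} N. Djurdjevac, M. Sarich, and C. Sch\"utte, Multiscale Model. Simul. \textbf{10}, 61 (2012).
\bibitem{FL} M. Fornace and M. Lindsey, \emph{An approximation theory for Markov chain compression}, arXiv:2506.22918.
\bibitem{DB} F. D\"orfler and F. Bullo, IEEE Trans. Circuits Syst. I \textbf{60}, 150 (2013).
\bibitem{LS} H. Li and A. Schild, \emph{Spectral subspace sparsification}, FOCS 2018; arXiv:1810.03224.
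\bibitem{BG} G. Bravo-Hermsdorff and L. M. Gunderson, \emph{A unifying framework for spectrum-preserving graph sparsification and coarsening}, NeurIPS 2019; arXiv:1902.09702.
\bibitem{Doob} P. Diaconis, K. Houston-Edwards, and L. Saloff-Coste, arXiv:1906.04877; L. Rey, arXiv:2401.13599.
\bibitem{Tropp} J. A. Tropp, Electron. Commun. Probab. \textbf{16}, 262 (2011), Theorem 1.2; arXiv:1101.3039.
\bibitem{SS} D. A. Spielman and N. Srivastava, SIAM J. Comput. \textbf{40}, 1913 (2011).
\bibitem{LaS} M. Langberg and L. J. Schulman, \emph{Universal $\epsilon$-approximators for integrals}, SODA 2010.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. \textbf{58}, 207 (1975).
\bibitem{SRS} A. Schild, S. Rao, and N. Srivastava, \emph{Localization of electrical flows}, SODA 2018; arXiv:1708.01632.
\end{thebibliography}

\end{document}
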